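# Sharp lifetime bounds for black holes with Barrow entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evaporation of Schwarzschild black holes with Barrow entropy without postulating a radiation law. The horizon may have any shape and any linear response, provided that it is passive and emits thermally. A sum rule in the Schwarzschild exterior then bounds the photon luminosity by a constant times $M^3T^5$ at every temperature, and we find the best constant at low temperature. For a Barrow index $\Delta>0$, the shortest lifetime under photon and graviton emission grows as $M^{3+5\Delta}$. It grows as $M^{3+5\Delta}\ln M$ if the fractal layer has fixed proper thickness. No passive horizon realizes the modified Stefan–Boltzmann law that gives $M^{3+3\Delta}$. Finally, we extend the bound to the logarithmic and Tsallis corrections without neglecting any parameter.

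## I. Introduction

Black holes carry an entropy proportional to their area and radiate at a definite temperature [1,2]. The first law relates these two quantities. The lifetime needs a further ingredient, namely the rate at which the radiation escapes. For an ordinary black hole this rate follows from the scattering of waves by the geometry [3].

Several extensions of the area law have been proposed. They include the logarithmic corrections of quantum geometry [4] and corrections based on the Tsallis statistics [5]. Barrow [6] suggested that quantum gravity makes the horizon fractal, so that

$$S_{\rm B}=(A/4)^{1+\Delta/2},\qquad A=16\pi M^2,\qquad 0\le\Delta\le1. \tag{1}$$

He argued that the extra area speeds up the evaporation. Thermal properties of the corrected versions of (1) were examined in [7]. Capozziello and Shokri [8] combined the temperature $T=(dS/dM)^{-1}$ with a modified Stefan–Boltzmann law and obtained a longer lifetime,

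$$P=\sigma A^{1+\Delta/2}T^4,\qquad \tau\propto M_0^{3+3\Delta}, \tag{2}$$

where $M_0$ is the initial mass. They also treated the logarithmic correction, dropping its coefficient in the evaporation equation, and the Tsallis index $q=2$. In these works the radiation law is assumed. Di Gennaro, Xu and Ong [9] asked which power of the temperature such a law should contain when the horizon is fractal.

Our method comes from the theory of passive systems. Chu and Fano [10] limited the bandwidth of small antennas and matching networks. Purcell [11] limited the thermal emission of dust grains by the Kramers–Kronig relation, and the flat-space scaling "volume times $T^5$" goes back to his argument. Sum rules for spherical waves in flat space are given in [12]. In gravity, causality and passivity have recently been used to constrain tidal responses [13,14] and the absorption of gravitational waves by test matter [15]. The closest framework is that of McLoughlin and Solon [14], who bound Love numbers and quasinormal modes through the surface impedance of a spherical body.

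Here we bound the thermal luminosity in the exact Schwarzschild exterior. We include all multipoles and allow the horizon to mix them, as a fractal would. We then show that the bound is optimal at low temperature and deduce the shortest lifetime of a Barrow black hole. To our knowledge these results are new.

Section II derives the luminosity bounds. Section III applies them to the Barrow entropy, and Section IV to its logarithmic and non-extensive versions. Section V contains the conclusions. We use Planck units throughout.

## II. The radiation of a passive horizon

### A. The model

We suppose that the horizon structure lies inside a sphere $r=R$, with $2M<R\le\rho M$ and $\rho$ fixed. Barrow's hierarchy of spheres has this property, because its radii form a convergent geometric series. Outside the sphere the metric is Schwarzschild. We set

$$N=1-2M/r,\qquad x=r+2M\ln(r/2M-1),\qquad x_0=x(R),\qquad \Lambda=l(l+1).$$

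A prime on a function of $x$ denotes $d/dx$. The letters $c$ and $C$ denote positive constants that depend at most on $\rho$.

A massless field of spin $s=0,1,2$ splits into channels $a$. They are labelled by $s$, by real harmonics $(l,m)$ with $l\ge s$, and by one of two parities when $s>0$. For time dependence $e^{pt}$, each channel obeys [16]

$$\psi''=(V+p^2)\psi,\qquad V=N\Big[\frac{\Lambda}{r^2}+(1-s^2)\frac{2M}{r^3}\Big]. \tag{3}$$

For even-parity gravitons the potential is instead

$$V=N\Big[\frac{2M}{r^3}+\frac{2\lambda}{3r^2}+\frac{2\lambda^2(2\lambda+3)}{3(\lambda r+3M)^2}\Big],\qquad \lambda=\frac{\Lambda-2}{2}. \tag{4}$$

All these potentials are positive and decay exponentially as $x\to-\infty$. As $x\to\infty$ they equal $\Lambda/x^2+O(x^{-3}\ln x)$.

The power entering the sphere is $\sum_a\partial_t\psi_a\,D\psi_a$. Here $D\psi=\psi'-h\psi$, with $h=N/r$ for $s=0$ and $h=0$ otherwise. For scalars and photons this is the physical energy flux. For gravitons it is the flux of the master-function energy, which can differ from the physical energy by a surface term. As in [14], we adopt it as part of the definition of passivity. This choice plays no role when photons are considered on their own.

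Let $f\sim e^{-px}$ be the outgoing solution of (3), and let $y$ be the solution with $y(x_0)=0$ and $y'(x_0)=1$. We write $f_0=f(x_0)$ and $E(p)=-Df(x_0)/f_0$. We make three assumptions.

**(i) Linear, passive response.** For ${\rm Re}\,p>0$, a wave incident in channel $a$ produces the exterior field

$$\psi_{a'}=\delta_{a'a}\,y+G_{a'a}(p)\,f/f_0 , \tag{5}$$

where $y$ and $f$ belong to channel $a'$. The function $G_{aa}$ is holomorphic and is real for real $p$. Its boundary values at $p=-i\omega$ describe scattering at frequency $\omega$. The interior never returns more energy than it has received. For a wave growing from $t=-\infty$, this means

$${\rm Re}\sum_{a'}\overline{p\,\psi_{a'}}\;D\psi_{a'}\Big|_{x_0}\ge0. \tag{6}$$

**(ii) Thermal emission.** The interior is in equilibrium at a temperature $T$, measured at infinity. Kirchhoff's law for linear systems [17] gives the luminosity in terms of the scattering matrix $\mathcal S$:

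$$P=\sum_aP_a,\qquad P_a=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,n(\omega)\,\epsilon_a(\omega),\qquad \epsilon_a=1-\sum_{a'}|\mathcal S_{aa'}|^2, \tag{7}$$

where $n=(e^{\omega/T}-1)^{-1}$.

**(iii) Quasi-static evaporation.** The mass obeys $dM/dt=-P$.

We assume no symmetry, smoothness or reciprocity of the interior. The classical horizon satisfies (i). A horizon that satisfies (i) on one sphere also satisfies it on every larger sphere. Indeed, a multiple of the same solution has the form (5) there, and the vacuum shell in between stores non-negative energy.

### B. The sum rule

Multiplying (3) by $\bar f$ and integrating gives, for ${\rm Re}\,p>0$,

$$-\bar f_0f'(x_0)=\int_{x_0}^\infty\big(|f'|^2+V|f|^2+p^2|f|^2\big)dx. \tag{8}$$

Hence $f_0\neq0$ and ${\rm Re}(\bar pE)>0$.

Suppose that a bounded function $e(x)$ satisfies $e^2-e'\le V$ for $x\ge x_0$. Every real decaying $\psi$ then obeys

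$$\int_{x_0}^\infty(\psi'^2+V\psi^2)\,dx\ \ge\int_{x_0}^\infty(\psi'+e\psi)^2dx+e(x_0)\psi(x_0)^2. \tag{9}$$

Let $u\sim r^{-l}$ be the static solution of (3). Since $V>0$, it is positive, convex and decreasing. We define

$$E_0=-\frac{Du}{u}\Big|_{x_0},\qquad W=-u\,Du\big|_{x_0}=E_0\,u(x_0)^2 .$$

Taking $\psi=f$ and $e=-u'/u$ in (9) gives $E(p)\ge E_0$ for real $p>0$. Taking $\psi=u$ gives $E_0\ge e(x_0)$ for every admissible $e$ when $l\ge1$.

At $x_0$, the field (5) has $\psi_{a'}=G_{a'a}$ and $D\psi_{a'}=\delta_{a'a}-E_{a'}G_{a'a}$. With $H=pG_{aa}$, condition (6) becomes

$${\rm Re}\,H\ge\sum_{a'}{\rm Re}(\bar pE_{a'})\,|G_{a'a}|^2\ge{\rm Re}(\bar pE_a)\,|G_{aa}|^2. \tag{10}$$

Thus ${\rm Re}\,H$ is a non-negative harmonic function on the right half-plane, and $G_{aa}(p)\le1/E_0$ for real $p>0$. By the Herglotz representation, a non-negative harmonic function is at least the Poisson integral of its boundary values. These values are even in $\omega$, so

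$$\frac2\pi\int_0^\infty\frac{{\rm Re}\,H(-i\omega)}{p^2+\omega^2}\,d\omega\le G_{aa}(p)\le\frac1{E_0}. \tag{11}$$

At real frequency, ${\rm Im}(\bar ff')=\omega$, and therefore $y={\rm Im}(\bar f_0f)/\omega$. The field (5) in channel $a$ is then proportional to $\bar f+\mathcal S_{aa}f$, with

$$\mathcal S_{aa}=-\frac{\bar f_0}{f_0}\Big(1-\frac{2H}{|f_0|^2}\Big). \tag{12}$$

It follows that $\epsilon_a\le1-|\mathcal S_{aa}|^2\le4\,{\rm Re}H/|f_0|^2$. Letting $p\to0$ in (11), we obtain the sum rule

$$\int_0^\infty\epsilon_a(\omega)\,|f_0(\omega)|^2\,\frac{d\omega}{\omega^2}\le\frac{2\pi}{E_0}. \tag{13}$$

Combining it with (7) gives

$$P_a\le\frac1{E_0}\,\sup_{\omega>0}\frac{\omega^3n(\omega)}{|f_0(\omega)|^2}. \tag{14}$$

The right-hand side involves only the exterior geometry. To evaluate it we use the constants

$$\mu_k=\max_{v>0}\frac{v^k}{e^v-1},$$

and we call the maximizing point $v_k$. In particular, $v_5\simeq4.965$ and $\mu_5\simeq21.2$.

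### C. The exterior solution at low frequency

Fix a channel and put $c_l=(2l-1)!!$, with $c_0=1$. We show that

$$\frac{\omega^lf_0}{i^lc_l\,u(x_0)}\to1,\qquad \frac{E(-i\omega)}{E_0}\to1\qquad\text{as } M\omega\to0\text{ and }\omega x_0\to0. \tag{15}$$

The sphere may approach $r=2M$ in this limit.

Set $M=1$, and fix $x_1>0$ beyond $x(\rho)$. Let $g$ be the outgoing Riccati–Hankel solution for the potential $\Lambda/x^2$. Its modulus is positive and non-increasing, and $\omega^lg\to i^lc_lx^{-l}$ together with its derivative. For $x\ge x_1$ we write $f=g\phi$, where

$$\phi(x)=1+\int_x^\infty K(x,\xi)\Big(V(\xi)-\frac\Lambda{\xi^2}\Big)\phi(\xi)\,d\xi,\qquad K(x,\xi)=\int_x^{\xi}\frac{g(\xi)^2}{g(\zeta)^2}\,d\zeta. \tag{16}$$

We have $|K|\le\xi$ and $|\partial_xK|\le1$, and $\xi|V-\Lambda/\xi^2|$ is integrable. The iteration of (16) therefore converges uniformly in $\omega$. By dominated convergence, $F=\omega^lf/(i^lc_l)$ and $F'$ tend to $u$ and $u'$ at $x_1$.

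For $x_0\le x\le x_1$ we use

$$F(x)=F(x_1)+(x-x_1)F'(x_1)+\int_x^{x_1}(\xi-x)(V-\omega^2)F\,d\xi .$$

Put $L(x)=1+x_1-x$. The integral $\int_{-\infty}^{x_1}LV\,dx$ is finite, while $\omega^2\int_{x_0}^{x_1}L\,dx\to0$. Gronwall's inequality for $(F-u)/L$ gives $F-u=o(1)L$, and then $F'-u'=o(1)$. On $x\le x_1$, both $u/L$ and $-u'$ lie between positive constants, and $hL$ is bounded. This proves (15). It also shows that

$$W=O\big(M^{-2l-1}(1+|x_0|/M)\big).$$

### D. The luminosity at arbitrary temperature

For a smooth function $w(x)$, define

$$Q_w=w\,[y'^2+(\omega^2-V)y^2]-w'yy'+\tfrac12w''y^2.$$

Differentiation gives the identity that underlies the Gel'fand–Dickey recursion [18],

$$Q_w'=\tfrac12y^2\,[\,w'''+4(\omega^2-V)w'-2V'w\,]. \tag{17}$$

We have $Q_w(x_0)=w(x_0)$. If $w\to1$ and $w',w''\to0$ at infinity, then $Q_w(\infty)=|f_0|^2$.

Let us first consider photons, for which $V=\Lambda/b^2$ with $b=r/\sqrt N$. We work on the sphere of radius $\max(R,3M)$. For $w=1+V/(2\omega^2)$, the bracket in (17) equals $-(3V^2-V'')'/(2\omega^2)$. A direct calculation gives

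$$3V^2-V''=\frac{3\Lambda(\Lambda-2)}{b^4}+\Lambda\Big(\frac{28M}{r^5}-\frac{116M^2}{r^6}+\frac{120M^3}{r^7}\Big). \tag{18}$$

The first term is non-increasing for $r\ge3M$. The $r$-derivative of the last parenthesis is $-4M(35r^2-174Mr+210M^2)/r^8$, which is negative there. Hence $Q_w$ is non-decreasing.

Moreover, $b'=(1-3M/r)/\sqrt N\le1$, so the function $e=l/b$ satisfies $e^2-e'\le V$. With $b$ now evaluated on the sphere, these two facts give

$$|f_0|^2\ge1+\frac{\Lambda}{2\omega^2b^2},\qquad E_0\ge\frac lb. \tag{19}$$

By (14), each channel emits at most $2\mu_5b^3T^5/[l^2(l+1)]$. There are $2(2l+1)$ channels for each $l$, and

$$\sum_{l\ge1}\frac{2l+1}{l^2(l+1)}=1+\frac{\pi^2}6 .$$

**Every passive horizon, at every temperature, therefore has a photon luminosity**

$$P_\gamma\le4\Big(1+\frac{\pi^2}6\Big)\mu_5\,b^3T^5<225\,b^3T^5. \tag{20}$$

If $R\le3M$, then $b=3\sqrt3M$ and $P_\gamma<3.2\times10^4M^3T^5$.

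We also need to control the higher multipoles of every spin. For $l\ge1$, the potentials satisfy $V=\Lambda r^{-2}[1+O(M/r)]$ and $dV/dr=-2\Lambda r^{-3}[1+O(M/r)]$, uniformly in $l$. We can thus work on a sphere $R_1\ge\rho M$, with $R_1/M$ fixed, outside which $V$ decreases and $V\ge\Lambda/(2r^2)$.

Put $\xi=R_1+x-x(R_1)$, so that $\xi\ge r$. The choice $e=l/(2\xi)$ gives $E_0\ge l/(2R_1)$. The choice $w=1$ in (17) shows that $Q_1$ is non-decreasing, so $|f_0|\ge1$.

If $V>\omega^2$ on the sphere, then $y'$ increases up to the turning point, where $Q_1=y'^2$. Hence $|f_0|\ge y'$ throughout the forbidden region.

Now let $k\in\{1,2,3\}$ and $l\ge7$. For $R_1\le\xi\le l/(2\omega)$ we have

$$V-\omega^2\ge\frac{\Lambda}{4\xi^2}\ge\frac{k(k+1)}{\xi^2}.$$

Comparison with the solution of $y''=k(k+1)y/\xi^2$ having the same initial data gives $y'\ge\frac12(\xi/R_1)^k$. Taking $\xi=l/(2\omega)$, we find

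$$|f_0|\ge c\,\Big(\frac{l}{M\omega}\Big)^k. \tag{21}$$

If $l/(2\omega)<R_1$, this follows from $|f_0|\ge1$. For the finitely many $l$ with $k\le l<7$, it follows from (15) and $|f_0|\ge1$.

We insert (21) into (14) and use the convergence of $\sum l^{-2k}$. At every temperature this yields

$$\sum_{a:\ l\ge k}P_a\le C\,M^{2k+1}T^{2k+3},\qquad k=1,2,3. \tag{22}$$

In particular, photons and gravitons together emit at most $CM^3T^5$. Gravitons alone emit at most $CM^5T^7$.

### E. The maximal luminosity at low temperature

We now return to the sphere $r=R$ and take the limit

$$\theta=MT\to0,\qquad |x_0|=O\big(M\ln(1/\theta)\big). \tag{23}$$

Consider a lowest channel, $l=s$. Since $\epsilon_a\le1$, the frequencies above $\theta^{-1/2}T$ contribute $T^2\,O(\theta^{-1/2}e^{-\theta^{-1/2}})$. Below this frequency, (15) holds uniformly. The sum rule (13) then gives

$$P_a\le[1+o(1)]\,\frac{\mu_{2s+3}\,T^{2s+3}}{c_s^2\,W_a}. \tag{24}$$

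By (22) with $k=s+1$ and the estimate of $W$ in Section II C, the channels with $l>s$ give a relative correction $O(\theta^2\ln(1/\theta))$.

To see that (24) is optimal, we impose $D\psi=Y(p)\psi$ at $x_0$ in the lowest channels and $\psi=0$ in the others. This horizon is passive if $Y$ is holomorphic, real for real $p$, and satisfies ${\rm Re}(\bar pY)\ge0$. It has $G_{aa}=1/(E+Y)$. Using (12) and ${\rm Im}\,E(-i\omega)=-\omega/|f_0|^2$, we find

$$\epsilon_a=\frac{-4\omega\,{\rm Im}\,Y}{|f_0|^2\,|E+Y|^2}. \tag{25}$$

We choose a damped resonance at the frequency $\omega_*=v_{2s+3}T$,

$$Y(p)=E_0\Big(\frac{p^2}{\omega_*^2}+\eta\,\frac p{\omega_*}\Big),\qquad\eta>0. \tag{26}$$

Set $\omega=v\omega_*$. Equation (15) and Fatou's lemma give, at fixed $\eta$,

$$\liminf_{\theta\to0}\frac{c_s^2W_aP_a}{T^{2s+3}}\ge\frac2\pi\int_0^\infty\frac{(v\,v_{2s+3})^{2s+3}}{e^{v\,v_{2s+3}}-1}\,\frac{\eta\,dv}{(1-v^2)^2+\eta^2v^2}. \tag{27}$$

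As $\eta\to0$, the last factor tends to $\frac\pi2\delta(v-1)\,dv$, and the right-hand side tends to $\mu_{2s+3}$. **In the limit (23), the largest spin-$s$ luminosity of a passive horizon is therefore**

$$\sup P^{(s)}=[1+o(1)]\,\frac{\mu_{2s+3}}{c_s^2}\,T^{2s+3}\sum_{a:\ l=s}\frac1{W_a}. \tag{28}$$

For photons there are six lowest channels. Their static solution is

$$u=-\frac3{8M^3}\big(r^2\ln N+2Mr+2M^2\big).$$

With $N$ evaluated at $R$, it gives

$$W=-\frac9{32M^6}\big(R^2\ln N+2MR+2M^2\big)\big(RN\ln N+M+MN\big). \tag{29}$$

For photons and gravitons together, the gravitons are negligible by (22), and

$$\sup P=[1+o(1)]\,\frac{6\mu_5\,T^5}{W}. \tag{30}$$

For $R\gg M$ we have $W\simeq R^{-3}$. For $R\to2M$ we have $W\simeq\frac9{8M^3}\ln(1/N)$.

## III. The Barrow entropy

Following [8], we take the temperature from the first law. The entropy (1) gives

$$\frac1T=\kappa M^{1+\Delta},\qquad \kappa=(2+\Delta)(4\pi)^{1+\Delta/2}. \tag{31}$$

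For $\Delta>0$, the product $MT=1/(\kappa M^\Delta)$ tends to zero at large mass. The thermal wavelength is then much larger than the black hole.

The luminosity (2) exceeds the bound $CM^3T^5$ by a factor proportional to $M^{2\Delta}$. The unmodified law $\sigma AT^4$ exceeds it by a factor proportional to $M^\Delta$. Hence neither law can describe the photon and graviton emission of a sufficiently large Barrow black hole with a passive horizon.

We define the lifetime as $\tau=\int_{M_1}^{M_0}dM/P$, with a fixed final mass $M_1>0$. The horizon may change arbitrarily with $M$, as long as it remains passive. For photon emission and $R\le3M$, Eq. (20) gives

$$\tau\ge\frac{\kappa^5\,\big(M_0^{3+5\Delta}-M_1^{3+5\Delta}\big)}{3.2\times10^4\,(3+5\Delta)} \tag{32}$$

for all masses and all $0\le\Delta\le1$. By (22), the same inequality holds with another constant for any $\rho$ and with gravitons included.

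Now let $\Delta>0$ and keep $R/M$ fixed. Then $M^3W$ is a pure number given by (29); for example, it is about $0.125$ at $R=3M$. Integrating (30), we obtain our main result. **As $M_0\to\infty$, the shortest lifetime under photon and graviton emission is**

$$\inf\tau=[1+o(1)]\;\frac{(M^3W)\,\kappa^5}{6\mu_5\,(3+5\Delta)}\;M_0^{3+5\Delta}. \tag{33}$$

The infimum is approached by the horizon (26), with its resonance kept at $4.965\,T$.

A quantum-gravitational layer may be much thinner. Suppose that it ends at a fixed proper distance $d$ from $r=2M$, for instance a Planck length. Then $N\simeq(d/4M)^2$ and $|x_0|=O(M\ln M)$, so condition (23) still holds. Since $W\simeq\frac9{4M^3}\ln(M/d)$, we find

$$\inf\tau=[1+o(1)]\;\frac{3\kappa^5}{8\mu_5\,(3+5\Delta)}\;M_0^{3+5\Delta}\ln\frac{M_0}d. \tag{34}$$

Let us compare these limits with three specific cases, all with $\Delta>0$.

First, a classical absorbing horizon has the dipole emissivity $\epsilon=\frac{64}9(M\omega)^4[1+o(1)]$ at low frequency [3]. This and $\epsilon\le1$ justify dominated convergence in (7). The remaining channels contribute $O(M^5T^7)$ by (22). At the temperature (31) we therefore have

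$$P\simeq\frac{512\pi^5}{189}M^4T^6,\qquad \tau\simeq\frac{189\,\kappa^6}{512\pi^5(3+6\Delta)}\,M_0^{3+6\Delta}. \tag{35}$$

Second, fractal interfaces are often modelled by a power-law impedance [19]. At fixed $R/M$, take $Y=E_0(pM)^\nu$ in the dipole channels, which is passive for $0<\nu<2$. Equations (15) and (25) give $\epsilon\simeq4\sin(\pi\nu/2)(M\omega)^\nu\omega^3/W$. Hence $P\propto M^{3+\nu}T^{5+\nu}$ and $\tau\propto M_0^{3+(5+\nu)\Delta}$.

Third, suppose that a massless scalar exists. At fixed $R/M$, Eq. (28) with $s=0$ gives $\sup P\propto MT^3$ and $\inf\tau\propto M_0^{3+3\Delta}$. The exponent in (2) is thus the extreme value for scalar emission, and it cannot be reached with photons and gravitons.

## IV. The Barrow entropy with logarithmic and non-extensivity effects

Put $z=4\pi M^2$. The most general entropy considered in [8] is

$$S=z^{1+\Delta/2}+\alpha\Big(1+\frac\Delta2\Big)\frac{z^{1-q}-1}{1-q}+\beta. \tag{36}$$

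We take $q>0$. The limit $q\to1$ gives the logarithmic correction. The temperature satisfies

$$\frac1{MT}=4\pi(2+\Delta)\big(z^{\Delta/2}+\alpha z^{-q}\big). \tag{37}$$

On any mass interval where $T>0$, the bound $P\le CM^3T^5$ for photons and gravitons can be integrated exactly:

$$\tau\ge\frac{(4\pi)^{7/2}(2+\Delta)^5}{2C}\sum_{j=0}^5\binom5j\alpha^j\,\frac{z_0^{\sigma_j}-z_1^{\sigma_j}}{\sigma_j},\qquad \sigma_j=\frac32+\frac{(5-j)\Delta}2-jq. \tag{38}$$

Here $z_0$ and $z_1$ are the initial and final values of $z$. When $\sigma_j=0$, the corresponding fraction is read as $\ln(z_0/z_1)$. For photons and $R\le3M$ one may take $C=3.2\times10^4$. The constant $\beta$ does not appear, since it does not affect the temperature.

At large mass, the correction in (37) is negligible. For $\Delta>0$, the optimal lifetimes (33) and (34) therefore hold for every $\alpha$, $\beta$ and $q>0$.

At small mass the correction dominates. Let $\alpha>0$, and continue the quasi-static equation formally to $M=0$. All terms in (38) are positive, and the smallest exponent is $\sigma_5=\frac32-5q$. Hence the right-hand side diverges as $z_1\to0$ precisely when $q\ge3/10$. In this range no passive horizon evaporates completely in a finite time.

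The threshold is sharp. Indeed, (37) gives $MT\to0$ as $M\to0$. By (27), the horizon (26) with fixed $\eta$ and $R/M$ then has $P\ge cM^3T^5$. It reaches $M=0$ in a finite time whenever $0<q<3/10$.

The cases $q=1$ and $q=2$ studied in [8] both lie above the threshold. At late times they satisfy $M(t)\ge{\rm const}\times t^{-1/7}$ and $M(t)\ge{\rm const}\times t^{-1/17}$, respectively. Thus $\alpha$ cannot be dropped in the final stage.

This threshold differs from the one for thermal stability. From (37), the heat capacity is

$$C_V=-\frac{(2+\Delta)\,z^{1-q}\,(z^{q+\Delta/2}+\alpha)^2}{(1+\Delta)\,z^{q+\Delta/2}-\alpha(2q-1)}. \tag{39}$$

For $\alpha\le0$, the condition $T>0$ gives $z^{q+\Delta/2}>|\alpha|$, so the denominator is positive. A branch with $C_V>0$ therefore exists exactly when $\alpha>0$ and $q>1/2$. For $\alpha>0$ and $3/10\le q\le1/2$, the black hole is unstable at every mass and still has an infinite evaporation time.

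## V. Discussion and Conclusions

The entropy of a black hole fixes its temperature but leaves its emissivity open. We have shown that passivity restricts the emissivity enough to determine the shortest lifetime, whatever the shape of the horizon. The results are as follows.

- **Radiation law.** The photon luminosity obeys (20) at every temperature. At low temperature its supremum is (30). Under our assumptions this answers the question raised in [9]: the lowest possible power of $T$ at small $MT$ is five, and it is attained.

- **Barrow entropy.** For $\Delta>0$, the shortest lifetime under photon and graviton emission is (33), with exponent $3+5\Delta$ in place of $3+3\Delta$. A layer of fixed proper thickness adds a factor $\ln M_0$. A classical absorbing horizon gives the exponent $3+6\Delta$.

- **Logarithmic and non-extensivity effects.** The bound (38) holds for all the parameters, and the optimal large-mass lifetime is unchanged. For $\alpha>0$, complete evaporation in a finite time is excluded exactly when $q\ge3/10$.

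These results have definite limits. They concern linear response in a fixed, non-rotating exterior. Massive fields are omitted, which is appropriate when $T$ is far below their masses. The graviton estimates use the definition of passivity given in Section II A. The optimal horizon (26) is an admissible boundary condition, and we do not claim that quantum gravity produces it. The statements about $M\to0$ extrapolate the model below the Planck mass.

Finally, the temperature (31) is a premise taken from [8]. It has been argued that a Schwarzschild exterior requires the Hawking temperature instead [9,20], in particular for very thin layers [21]. The bounds (20) and (22) hold for any $T$, so they also cover that choice. They then give $P\le C/M^2$ and $\tau\ge c\,(M_0^3-M_1^3)$. With either temperature, an arbitrarily large fractal area cannot make the evaporation arbitrarily fast.
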